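\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\lsize}{lsize}
\DeclareMathOperator{\rsize}{rsize}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\rb}{rb}
\DeclareMathOperator{\load}{load}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\hT}{\widehat T}
\newcommand{\hPi}{\widehat\Pi}

\title{Fighting Fish: fins, tails and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
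Fighting fish are branching surfaces built from square cells. Duchi,
Guerrini, Rinaldi and Schaeffer conjectured in 2016 that their left
size, right size, fin length and number of tails have the same joint
distribution as four natural parameters of left ternary trees.

We prove this conjecture by a recursive bijection, which also carries
a parameter absent from the conjecture: the area of the fish becomes
the sum of $1+\lfloor \ell(v)/2\rfloor$ over the nodes $v$ of the
tree, where $\ell(v)$ is the abscissa of $v$. This gives a continued
fraction for the generating series of fish in all five parameters. It
also gives the limit law of the area: divided by $n^{5/4}$, the area
of a uniform fish of size $n$ converges, in distribution and with all
moments, to $6^{-1/4}(\int_0^1W_s\,ds-\min W)$, where $W$ is the head
of the Brownian snake.
\end{abstract}

\section{Introduction}

Fighting fish were introduced by Duchi, Guerrini, Rinaldi and
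Schaeffer \cite{ff1,ff2} as a branching generalization of directed
convex polyominoes. They are made of unit squares, called
\emph{cells}, which are usually drawn tilted by 45 degrees. For
brevity we call the right upper, right lower, left lower and left
upper edges of a cell its \emph{north}, \emph{east}, \emph{south} and
\emph{west} edges. A north edge may be glued to a south edge, and an
east edge to a west edge. An edge that is not glued is \emph{free}. We
write $\nn(c),\ee(c),\so(c),\ww(c)$ for the cells glued to the four
edges of $c$, when they exist.

A \emph{fighting fish} is a set of glued cells that can be grown from
one cell, the \emph{head}, by repeating the following operations:
\begin{itemize}
\item glue a new cell to a free north edge;
\item glue a new cell to a free east edge;
\item given a cell $a$ such that the east edge of $\nn(a)$ and the
  north edge of $\ee(a)$ are free, glue one new cell to both edges.
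\end{itemize}
The order of the operations is not recorded, and distinct cells may
lie over the same square of the plane.

The \emph{left size} $\lsize(P)$ and the \emph{right size} $\rsize(P)$
of a fish $P$ are its numbers of free south edges and free east edges.
Their sum is the \emph{size} of $P$. The \emph{area} of $P$ is its
number of cells. A cell is \emph{final} if its north and east edges
are free, and their common endpoint is then a \emph{tail}. The
\emph{fin} is the part of the boundary that runs counterclockwise from
the south-west corner of the head to the first tail. We write
$\fin(P)$ for its number of edges and $\tails(P)$ for the number of
tails.

\medskip
A \emph{ternary tree} is either empty, or consists of a root with a
left, a middle and a right ternary subtree. Once the root is given an
abscissa, each node $v$ gets an abscissa $\ell(v)$, which changes by
$+1$, $0$ or $-1$ along a left, middle or right edge. A \emph{left
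ternary tree} has its root at abscissa $0$ and no negative abscissa
\cite{DDP,JS}. For a ternary tree $S$, let
\begin{itemize}
\item $\even(S)$ and $\odd(S)$ be its numbers of nodes of even and odd
  abscissa;
\item $\core(S)$ be the number of nodes in its \emph{core}, the set of
  nodes whose path from the root has no right edge;
\item $\rb(S)$ be its number of \emph{right branches}, that is, of
  maximal nonempty paths of right edges.
\end{itemize}
Two equidistribution results are proved in \cite{ff2}, by computing
generating series.

\begin{thm}[{\cite[Theorems 2 and 4]{ff2}}]\label{thm:known}
There are $\frac1{ij}\binom{2i+j-2}{j-1}\binom{2j+i-2}{i-1}$ fighting
fish of left size $i$ and right size $j$, as many as left ternary
trees with $i$ even and $j-1$ odd nodes. Moreover, fish of size $n+1$
and fin length $k+1$ are as many as left ternary trees with $n$ nodes
and core size $k$.
\end{thm}

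Conjecture~1 of \cite{ff2} asserts that these two results hold
jointly, and that tails can at the same time be matched with right
branches. Its authors ask for a bijective proof, and report one in two
special cases. Fish have since been put in bijection with two-stack
sortable permutations \cite{Fang,CFH}, synchronized Tamari intervals
\cite{DH1} and non-separable maps \cite{DH2}. The closest work to ours
is that of Eu, Fu and Pan \cite{EFP}. They give a direct bijection with
left ternary trees which explains the first half of
Theorem~\ref{thm:known}, and which matches the length of the
\emph{jaw} (the row of cells containing the head) with the number of
nodes of abscissa $0$. To our knowledge the conjecture itself has
remained open.

In this article we prove the conjecture bijectively, and we add the
area to it. Define the \emph{load} of a tree by
\[
\load(S)=\sum_{v\in S}\Bigl(1+\Bigl\lfloor\frac{\ell(v)}2\Bigr\rfloor\Bigr).
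\]

\begin{thm}\label{thm:main}
There is an explicit recursive bijection $\Phi$ from fighting fish
onto nonempty left ternary trees such that, for $S=\Phi(P)$,
\begin{gather*}
\lsize(P)=\even(S),\qquad \rsize(P)=\odd(S)+1,\qquad \fin(P)=\core(S)+1,\\
\tails(P)=\rb(S)+1,\qquad \area(P)=\load(S).
\end{gather*}
\end{thm}

The first four equalities give the conjecture. (The statements printed
in \cite{ff2} must be read up to additive shifts of the parameters.
The shifts used here and in Theorem~\ref{thm:known} are forced by the
one-cell fish and the one-node tree.)

The last equality gives access to the area. Its mean is known to be of
order $n^{5/4}$ \cite{ff1}. Duchi and Henriet \cite{DH1} obtained the
same order for extended fish, and related the area to the distance in
Tamari intervals. Scaling limits of the decomposition trees of such
models are studied in \cite{BCR,CC}, but we know of no limit law for
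the area. Let $\mathbf e$ be the normalized Brownian excursion. Let
$(W_s)_{0\le s\le1}$ be the head of the Brownian snake: given
$\mathbf e$, it is the continuous centered Gaussian process with
covariance $\min_{[s,s']}\mathbf e$.

\begin{thm}\label{thm:limit}
Let $P_n$ be a uniform random fighting fish of size $n+1$. Then
\[
\frac{\area(P_n)}{n^{5/4}}\longrightarrow
6^{-1/4}\Bigl(\int_0^1W_s\,ds-\min_{0\le s\le1}W_s\Bigr)
\]
in distribution, with convergence of all moments.
\end{thm}

Section~\ref{sec:ribbon} gives a decomposition of fish that follows
the fin and the area together. Section~\ref{sec:trees} constructs a
bijection on trees which cuts the core at a prescribed size, and is
the main step of the proof. The two are combined in
Section~\ref{sec:bij} to prove Theorem~\ref{thm:main}, and
Theorem~\ref{thm:limit} is deduced in Section~\ref{sec:area}. We write
$[\mathcal C]$ for $1$ if the condition $\mathcal C$ holds and $0$
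otherwise.

\section{A ribbon decomposition}\label{sec:ribbon}

The wasp-waist decomposition of \cite{ff2} removes some of the cells
along the fin. The decomposition of \cite{DH1} removes cells of the
jaw, and follows the area together with the jaw length. In the same
spirit, we remove a whole connected band of cells along the fin.

The \emph{ribbon} of a fish $P$ is the following sequence of cells
$r_1,\dots,r_k$. The cell $r_1$ is the head. If $\ee(r_i)$ exists, put
$r_{i+1}=\ee(r_i)$ and $\sigma_i=E$. Otherwise, if $\nn(r_i)$ exists,
put $r_{i+1}=\nn(r_i)$ and $\sigma_i=N$. Otherwise $r_i$ is final, and
$k=i$. For $1\le i\le k-1$ define two edges:
\[
\begin{array}{c|c|c}
 & f_i & g_i\\\hline
\sigma_i=E & \text{south edge of }r_{i+1} & \text{north edge of }r_i\\
\sigma_i=N & \text{east edge of }r_i & \text{west edge of }r_{i+1}
\end{array}
\]
Let also $f_0$ be the south edge of $r_1$ and $f_k$ the east edge of
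$r_k$. We check in Appendix~\ref{ap:ribbon} that the fin is
$f_0,\dots,f_k$, so that $\fin(P)=k+1$. A fin edge has \emph{type} $E$
if it is a south edge, and type $N$ if it is an east edge.

Consider the alphabet $\mathcal L$ whose letters are $E$, $N$, and the
pairs $(Q,m)$ where $Q$ is a fish and $1\le m\le\fin(Q)$. To a word
over $\mathcal L$ we apply the following construction.
\begin{enumerate}
\item Replace each letter $(Q,m)$ by the types of the first $m$ fin
  edges of $Q$. This gives a word $\sigma_1\cdots\sigma_{k-1}$ in $E$
  and $N$.
\item Build the ribbon $r_1,\dots,r_k$ that has these steps.
\item For each letter $(Q,m)$, which has become a factor
  $\sigma_i\cdots\sigma_{i+m-1}$, take a copy of $Q$ and glue its first
  $m$ fin edges to $g_i,\dots,g_{i+m-1}$, in this order.
\end{enumerate}

\begin{thm}\label{thm:ribbon}
This construction is a bijection from words over $\mathcal L$ onto
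fighting fish. Each parameter of the fish is the sum of an initial
value and of the contributions of the letters, as follows:
\[
\begin{array}{c|ccccc}
 & \lsize & \rsize & \fin & \tails & \area\\\hline
\text{initial value} & 1&1&2&1&1\\
E & 1&0&1&0&1\\
N & 0&1&1&0&1\\
(Q,m) & \lsize(Q)&\rsize(Q)&m&\tails(Q)-[m=\fin(Q)]&\area(Q)+m
\end{array}
\]
\end{thm}
\begin{proof} See Appendix~\ref{ap:ribbon}. \end{proof}

Let
$F(u)=\sum_P a^{\lsize(P)-1}b^{\rsize(P)-1}y^{\tails(P)-1}q^{\area(P)}u^{\fin(P)-1}$,
where the sum is over all fish.

\begin{cor}\label{cor:eq}
The series $F(u)$ satisfies
\[
F(u)=qu\Bigl(1+(a+b)F(u)+ab\,F(u)F(qu)+yab\,F(u)\frac{F(1)-F(qu)}{1-qu}\Bigr).
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:ribbon}, $F(u)=qu/(1-L)$, where $L$ is the total
weight of the letters. The letters $E$ and $N$ give $qu(a+b)$. The
letters $(Q,m)$ give $qu\,ab\,F(qu)$ for $m=\fin(Q)$, and
$qu\,yab\,(F(1)-F(qu))/(1-qu)$ for $m<\fin(Q)$.
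\end{proof}

For $q=1$ this is the equation of \cite[Corollary~1]{ff2}.

\section{Cutting the core of a left ternary tree}\label{sec:trees}

For $h\ge0$, let $\cA_h$ be the set of ternary trees, the empty one
included, with root at abscissa $h$ and no negative abscissa. Thus
$\cA_0$ is the set of left ternary trees. Put $\cA_{-1}=\{\emptyset\}$.
The next theorem provides the counterpart for trees of the choice of
$m$ in a letter $(Q,m)$.

\begin{thm}\label{thm:cut}
There is an explicit recursive bijection
\[
\Theta:\{(S,m): S\in\cA_0,\ 0\le m\le\core(S)\}\longrightarrow\cA_0\times\cA_2
\]
such that, if $\Theta(S,m)=(S_0,S_2)$, then:
\begin{description}
\item[(a)] $\core(S_2)=m$;
\item[(b)] the multiset of abscissas of $S$ is that of $S_0$ and $S_2$
  together, after the abscissa of each core node of $S_2$ has been
  lowered by $2$;
\item[(c)] $\rb(S)+[m<\core(S)]=\rb(S_0)+\rb(S_2)+[S_0\ne\emptyset]$.
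\end{description}
\end{thm}

We describe $\Theta$ in the language of generating series. Every
series below is the series of a specified weighted set. Sums stand for
disjoint unions and products for Cartesian products, and every
equality comes with a weight-preserving bijection. No subtraction or
cancellation is used.

\subsection{Elementary bijections}

The variables are $y$, $z$ and $x_0,x_1,\dots$, and the weight of a
tree is $w(S)=y^{\rb(S)}\prod_{v\in S}x_{\ell(v)}$. For $h\ge0$ define:
\begin{itemize}
\item $A_h$, the series of $\cA_h$ with weight $w(S)$;
\item $T_h$, the series of $\cA_h$ with weight $w(S)z^{\core(S)}$;
\item $\hT_h$, the series of $\cA_{h+2}$ with the weight obtained from
  $w(S)$ by giving each core node $v$ the weight $zx_{\ell(v)-2}$
  instead of $x_{\ell(v)}$;
\item $C_h$, the series of the nonempty trees of $\cA_h$ with weight
  $w(S)$, except that the right branch starting at the root, if any,
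  gets no factor $y$;
\item $Z_h$, the series of pairs $(S,m)$ with $S\in\cA_h$ and
  $0\le m\le\core(S)$, with weight $w(S)z^m$;
\item $D_h$, the part of $Z_h$ where $m<\core(S)$.
\end{itemize}
Put $C_{-1}=0$, and for $h\ge-1$
\[
K_h=1+C_h,\qquad R_h=1+yC_h .
\]
Both $K_h$ and $R_h$ are series of $\cA_h$. The series $R_h$ accounts
for a right subtree together with the right branch that its parent may
start, and $K_h$ accounts for it without that branch. Removing the
root gives, for $h\ge0$,
\begin{gather}
C_h=x_hK_{h-1}A_hA_{h+1},\label{eq:C}\\
T_h=1+zx_hR_{h-1}T_hT_{h+1},\qquad
\hT_h=1+zx_hR_{h+1}\hT_h\hT_{h+1}.\label{eq:T}
\end{gather}

\begin{lem}\label{lem:elem}
For $h\ge0$ there are explicit bijections for the identities
\begin{gather}
A_hK_{h-1}=K_h+C_{h-1}R_h,\label{eq:switch}\\
Z_h=T_h+D_h,\qquad Z_h=A_h+zD_h,\label{eq:Z}\\
D_h=x_hR_{h-1}A_hT_hZ_{h+1}.\label{eq:D}
\end{gather}
\end{lem}
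\begin{proof}
For \eqref{eq:switch}, take $(S,S')\in\cA_h\times\cA_{h-1}$. If $S$ is
nonempty, let $S''$ be the right subtree of its root, and let
$\tilde S$ be $S$ with $S''$ replaced by $S'$. If $S$ is empty, put
$\tilde S=\emptyset$ and $S''=S'$. This map is an involution of
$\cA_h\times\cA_{h-1}$. When $S''$ is empty, the weight of $(S,S')$ in
$A_hK_{h-1}$ is that of $\tilde S$ in $K_h$. Otherwise it is that of
$(S'',\tilde S)$ in $C_{h-1}R_h$: if $S\ne\emptyset$, the factor $y$
of the right branch starting at the root of $S$ becomes the factor $y$
in $R_h=1+yC_h$.

The first identity of \eqref{eq:Z} separates the case $m=\core(S)$.
The second separates the case $m=0$, and otherwise replaces $m$ by
$m-1$.

For \eqref{eq:D}, take $(S,m)$ with $m<\core(S)$. Let $v_1,\dots,v_s$
be the maximal path of middle edges starting at the root $v_1$, and
let $L_i$ be the left subtree of $v_i$. Since
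$\core(S)=\sum_i(1+\core(L_i))$, there is a unique way to write
\[
m=\sum_{i<p}\bigl(1+\core(L_i)\bigr)+m',\qquad 1\le p\le s,\quad 0\le m'\le\core(L_p).
\]
Split $S$ into the node $v_p$, its right subtree, its middle subtree,
the tree that remains when $v_p$ and its descendants are deleted, and
the pair $(L_p,m')$. These five pieces are arbitrary, and they give
the five factors of \eqref{eq:D} in this order.
\end{proof}

We now pass to forests. Put $\Pi_{-1}=\hPi_{-1}=1$, and for $h\ge0$
\[
\Pi_h=T_0T_1\cdots T_h,\qquad \hPi_h=\hT_0\hT_1\cdots\hT_h,\qquad
Y_h=\Pi_{h-1}Z_h .
\]
Applying \eqref{eq:T}, \eqref{eq:Z} and \eqref{eq:D} to the last tree
of a forest gives, for $h\ge0$,
\begin{align}
\Pi_h&=\Pi_{h-1}+zx_hR_{h-1}\Pi_{h+1},\label{eq:Pi}\\
\hPi_h&=\hPi_{h-1}+zx_hR_{h+1}\hPi_{h+1},\label{eq:hPi}\\
Y_h&=\Pi_h+x_hR_{h-1}A_hY_{h+1},\label{eq:Y1}\\
Y_h&=A_h\Pi_{h-1}+zx_hR_{h-1}A_hY_{h+1}.\label{eq:Y2}
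\end{align}

\subsection{The construction of $\Theta$}

\begin{lem}\label{lem:key}
There are explicit recursive bijections for the identities
\begin{align}
\hPi_h&=\Pi_h+yzx_{h+1}C_hY_{h+2}&&(h\ge-1),\tag{$\mathrm I_h$}\\
R_h\hPi_h&=\Pi_h+yx_hK_{h-1}A_hY_{h+1}&&(h\ge0).\tag{$\mathrm J_h$}
\end{align}
\end{lem}
\begin{proof}
The identity $(\mathrm I_{-1})$ reads $1=1$. For $h\ge0$, the bijection
$(\mathrm I_h)$ is the composition
\begin{align*}
\hPi_h
&=\hPi_{h-1}+zx_hR_{h+1}\hPi_{h+1}\\
&=\Pi_{h-1}+yzx_hC_{h-1}Y_{h+1}
  +zx_h\bigl(\Pi_{h+1}+yx_{h+1}K_hA_{h+1}Y_{h+2}\bigr)\\
&=\Pi_{h-1}+zx_hR_{h-1}\Pi_{h+1}
  +yzx_hx_{h+1}A_{h+1}\bigl(C_{h-1}R_h+K_h\bigr)Y_{h+2}\\
&=\Pi_h+yzx_hx_{h+1}A_{h+1}A_hK_{h-1}Y_{h+2}\\
&=\Pi_h+yzx_{h+1}C_hY_{h+2}.
\end{align*}
The first line is \eqref{eq:hPi}. The second uses $(\mathrm I_{h-1})$
and $(\mathrm J_{h+1})$. The third expands $Y_{h+1}$ by \eqref{eq:Y1}
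and collects $1+yC_{h-1}=R_{h-1}$. The fourth uses \eqref{eq:Pi} and
\eqref{eq:switch}, and the fifth uses \eqref{eq:C}.

The bijection $(\mathrm J_h)$ is the composition
\begin{align*}
R_h\hPi_h
&=\Pi_h+yC_h\bigl(\Pi_h+zx_{h+1}R_hY_{h+2}\bigr)\\
&=\Pi_h+yx_hK_{h-1}A_h\bigl(A_{h+1}\Pi_h+zx_{h+1}R_hA_{h+1}Y_{h+2}\bigr)\\
&=\Pi_h+yx_hK_{h-1}A_hY_{h+1}.
\end{align*}
The first line uses $(\mathrm I_h)$ and $R_h\Pi_h=\Pi_h+yC_h\Pi_h$. The
second uses \eqref{eq:C}, and the third uses \eqref{eq:Y2} at $h+1$.

This recursion is well founded. On objects of degree $m$ in $z$,
$(\mathrm J_h)$ calls $(\mathrm I_h)$ in degree $m$. In turn
$(\mathrm I_h)$ calls $(\mathrm I_{h-1})$ in degree $m$, and
$(\mathrm J_{h+1})$ in degree $m-1$ only, because of the factor $z$ in
\eqref{eq:hPi}. Both families of bijections are therefore defined by
induction on $m$ and, for fixed $m$, on $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
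Since $K_{-1}=R_{-1}=1$, the identity $(\mathrm J_0)$ followed by
\eqref{eq:D} gives
\begin{equation}\label{eq:cut}
R_0\hT_0=T_0+yD_0 .
\end{equation}
The right side is the series of pairs $(S,m)$ with $S\in\cA_0$ and
$0\le m\le\core(S)$, with weight $w(S)z^my^{[m<\core(S)]}$. The left
side is a series of pairs $(S_0,S_2)\in\cA_0\times\cA_2$. The root of
$S_0$ has no right child, so $S_0$ has weight
$y^{[S_0\ne\emptyset]}w(S_0)$ in $R_0$. Let $\Theta$ be the bijection
\eqref{eq:cut}, read from right to left. Comparing the exponents of
$z$, of the $x_h$ and of $y$ gives (a), (b) and (c).
\end{proof}

For $y=1$, Equation~\eqref{eq:cut} relates the Stieltjes continued
fractions with coefficients $x_hA_{h-1}$ and $x_hA_{h+1}$. It is then
a step of the classical quotient-difference algorithm, whose
combinatorics was studied by Viennot \cite{Viennot}. Continued
fractions whose coefficients count labeled trees also appear in the
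work of Bouttier and Guitter on planar maps \cite{BG}.

\section{Fighting fish and left ternary trees: the bijection}\label{sec:bij}

\subsection{Proof of Theorem~\ref{thm:main}}

We first encode trees by words. Let $v_1,\dots,v_s$ be the maximal
path of middle edges starting at the root of a nonempty left ternary
tree. These nodes have abscissa $0$, hence no right child. The left
subtree of $v_p$ consists of a possibly empty path of middle edges
whose nodes have abscissa $1$. Each node of this path carries an
arbitrary right subtree $S_0\in\cA_0$ and an arbitrary left subtree
$S_2\in\cA_2$.

List $v_1$, then the nodes of its path, then $v_2$, then the nodes of
its path, and so on. Omit $v_1$, write $\circ$ for every other $v_p$,
and write $\langle S_0,S_2\rangle$ for each listed node of
abscissa~$1$. This is a bijection from nonempty left ternary trees
onto all words over the alphabet
\[
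\mathcal L'=\{\circ\}\cup\{\langle S_0,S_2\rangle: S_0\in\cA_0,\ S_2\in\cA_2\}.
\]

The vector $(\even,\ \odd+1,\ \core+1,\ \rb+1,\ \load)$ is additive in
this encoding. Its initial value, that of the one-node tree, is
$(1,1,2,1,1)$. The letter $\circ$ contributes $(1,0,1,0,1)$. The letter
$\langle S_0,S_2\rangle$ contributes
\begin{multline*}
\bigl(\even(S_0)+\even(S_2),\ \ 1+\odd(S_0)+\odd(S_2),\ \ 1+\core(S_2),\\
\rb(S_0)+\rb(S_2)+[S_0\neq\emptyset],\ \ 1+\load(S_0)+\load(S_2)\bigr).
\end{multline*}
Here the edge leading to a nonempty $S_0$ is a right branch by itself.
Lowering an abscissa by $2$ preserves its parity and lowers the load
by $1$. So if $(S_0,S_2)=\Theta(S,m-1)$, Theorem~\ref{thm:cut} shows
that this contribution equals
\begin{equation}\label{eq:contrib}
\bigl(\even(S),\ \ \odd(S)+1,\ \ m,\ \ \rb(S)+[m\le\core(S)],\ \ \load(S)+m\bigr).
\end{equation}

We now define $\Phi(P)$ by induction on the size of $P$. Write $P$ as a
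word over $\mathcal L$, translate its letters by
\[
E\mapsto\circ,\qquad
N\mapsto\langle\Theta(\emptyset,0)\rangle=\langle\emptyset,\emptyset\rangle,\qquad
(Q,m)\mapsto\langle\Theta(\Phi(Q),m-1)\rangle,
\]
and let $\Phi(P)$ be the tree encoded by the resulting word.

Assume that, for all $n'<n$, $\Phi$ is a bijection from fish of size
$n'+1$ onto trees with $n'$ nodes and satisfies the five equalities.
A fish of size $n+1$ involves only letters $(Q,m)$ with $Q$ of size at
most $n-1$. For such $Q$ we have $\fin(Q)=\core(\Phi(Q))+1$, so $m-1$
ranges exactly over $\{0,\dots,\core(\Phi(Q))\}$. By
Theorem~\ref{thm:cut}, the translation is then a bijection from the
letters of $\mathcal L$ that contribute at most $n-1$ to the size onto
the letters of $\mathcal L'$ that contribute at most $n-1$ nodes.

The translation also preserves the five contributions. This is clear
for $E$ and $N$. For $(Q,m)$, put $S=\Phi(Q)$ in \eqref{eq:contrib} and
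observe that
\[
\rb(S)+[m\le\core(S)]=\tails(Q)-1+[m<\fin(Q)]=\tails(Q)-[m=\fin(Q)].
\]
We obtain the last row of the table in Theorem~\ref{thm:ribbon}. The
initial values agree as well. Hence $\Phi$ is a bijection from fish of
size $n+1$ onto trees with $n$ nodes, with the five required
equalities. \qed

\medskip
For example, let $\square$ be the one-cell fish. The word
$(\square,1)$ encodes a head with one cell to its north and one to its
east. This fish has two tails and area $3$, and its image is the path
with abscissas $0,1,0$. The word $(\square,2)$ encodes the $2\times2$
square, which has one tail and area $4$. Its image is the path with
abscissas $0,1,2$. Since the square has a jaw of length $2$, this shows
that $\Phi$ differs from the bijection of \cite{EFP}.

\subsection{A continued fraction}

\begin{cor}\label{cor:cf}
Put $x_{2i}=aq^{i+1}$ and $x_{2i+1}=bq^{i+1}$ for $i\ge0$. Let $A_h$
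and $C_h$ be the power series in $a$ and $b$ determined by $C_{-1}=0$
and
\[
A_h=1+x_hA_hA_{h+1}(1+yC_{h-1}),\qquad C_h=x_hA_hA_{h+1}(1+C_{h-1}).
\]
Then the generating series of fighting fish is given by
\[
1+aF(u)=\cfrac1{1-\cfrac{ux_0}{1-\cfrac{ux_1(1+yC_0)}{1-\cfrac{ux_2(1+yC_1)}{1-\cdots}}}}\,.
\]
In particular, for $y=1$ we have $1+aF(1)=A_0$, where $A_{-1}=1$ and
$A_h=1+x_hA_{h-1}A_hA_{h+1}$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, $1+aF(u)$ is $T_0$ at $z=u$ with these
values of the $x_h$. The system is \eqref{eq:C} together with
\eqref{eq:T} at $z=1$, and the fraction follows by iterating
$T_h=1/(1-zx_hR_{h-1}T_{h+1})$. For $y=1$ we have $1+C_h=A_h$.
\end{proof}

For $y=0$ this reduces to the classical continued fraction for
parallelogram polyominoes counted by width, height and area.

\section{The area of large fighting fish}\label{sec:area}

By Theorem~\ref{thm:main}, we need the sum of the abscissas of a
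uniform left ternary tree. We remove the positivity constraint by
rerooting, as Chassaing and Schaeffer did for well labeled trees
\cite{CS}. For ternary trees, such conjugation arguments go back to
\cite{JS}. Let $S_n$ be a uniform ternary tree with $n\ge1$ nodes and
root at abscissa $0$. Write $\Sigma(S)=\sum_{v\in S}\ell(v)$ and
$\mu(S)=\min_{v\in S}\ell(v)$.

\begin{lem}\label{lem:reroot}
The tree $S_n$ can be coupled with a uniform left ternary tree $S'_n$
with $n$ nodes so that
$\bigl|\Sigma(S_n')-\Sigma(S_n)+n\mu(S_n)\bigr|\le9n$.
\end{lem}

\begin{lem}\label{lem:tail}
There are constants $c,c'>0$ such that
$\mathbb P(\max_{v\in S_n}|\ell(v)|>h)\le c'e^{-ch/n^{1/4}}$ for all
$n\ge1$ and $h\ge0$.
\end{lem}

Both lemmas are proved in Appendix~\ref{ap:proba}. We also use the
following case of a theorem of Marckert.

\begin{thm}[{\cite[Theorem~1]{Marckert}}]\label{thm:marckert}
Let $(p_k)$ be a critical offspring distribution with bounded support
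and variance $\sigma^2>0$. In the associated Galton--Watson tree, label
the root $0$, and let the $j$th child of a vertex with $k$ children
have the label of its parent plus a constant $d_{k,j}$. Assume that
$\sum_{k,j}p_kd_{k,j}=0$ and $\beta^2:=\sum_{k,j}p_kd_{k,j}^2>0$.
Condition the tree to have $M$ edges, and let $\Lambda_M$ be the
linearly interpolated sequence of its labels in lexicographic order.
Then, as $M\to\infty$ along the admissible values,
$(M^{-1/4}\Lambda_M(Ms))_{0\le s\le1}$ converges in distribution in
$C[0,1]$ to $\beta\sqrt{2/\sigma}\,W$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Complete $S_n$ by turning its $2n+1$ empty subtrees into leaves, with
the abscissas given by the usual rule. The result is a Galton--Watson
tree with $p_0=2/3$ and $p_3=1/3$, conditioned to have $M=3n$ edges,
with displacements $(1,0,-1)$. Thus $\sigma^2=2$ and $\beta^2=2/3$.
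The labels divided by $n^{1/4}$ therefore converge to $\kappa W$, where
\[
\kappa=3^{1/4}\cdot(2/3)^{1/2}\cdot2^{1/4}=(8/3)^{1/4}.
\]
The labels of the three children of a node $v$ add up to $3\ell(v)$.
So the $3n+1$ labels of the completed tree have sum $3\Sigma(S_n)$, and
their minimum is $\mu(S_n)-1$. It follows that
\[
\frac{\Sigma(S_n)-n\mu(S_n)}{n^{5/4}}\longrightarrow
\kappa\Bigl(\int_0^1W_s\,ds-\min W\Bigr)
\]
in distribution.

By Theorem~\ref{thm:main}, $\area(P_n)$ has the law of $\load(S_n')$,
which differs from $\frac12\Sigma(S'_n)$ by at most $n$.
Lemma~\ref{lem:reroot} now gives the convergence in distribution, with
constant $\kappa/2=6^{-1/4}$. It also gives
$\load(S_n')\le n\max_{v\in S_n}|\ell(v)|+6n$. By Lemma~\ref{lem:tail},
each moment of $n^{-5/4}\area(P_n)$ is then bounded in $n$, so all
moments converge.
\end{proof}

Up to a constant factor, the limit is the same as for the mean distance
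from the root in a random quadrangulation \cite{CS}. Our bijection is
recursive, and we leave open the problem of describing it directly. In
particular, it would be interesting to read the abscissas of $\Phi(P)$
on the fish $P$ itself.

\appendix

\section{Proof of Theorem~\ref{thm:ribbon}}\label{ap:ribbon}

\subsection{A static description of fish}

Call a cell a \emph{source} if it has neither a south nor a west
neighbor. A finite set of glued cells is a fighting fish if and only if
the following hold.
\begin{description}
\item[(F1)] The cells have integer ranks, which increase by $1$ from a
  cell to its north and east neighbors.
\item[(F2)] There is exactly one source.
\item[(F3)] If $\so(d)$ and $\ww(d)$ both exist, then $\ww(\so(d))$ and
  $\so(\ww(d))$ exist and are equal.
\end{description}
Indeed, the three growth operations preserve these properties.
Conversely, if they hold, add the cells by increasing rank. The first
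cell is the source. Each later cell is glued to one earlier cell, or to
two earlier cells placed as in the third operation, by (F3).

\subsection{The fin}

We first check, by induction on $i$, that the edges $f_i$ are free.
This is clear for $f_0$ and for the east edges. Let $\sigma_i=E$ and
suppose that $\so(r_{i+1})$ exists. By (F3), $r_i$ then has a south
neighbor, which has an east neighbor. But either the south edge of
$r_i$ is the free edge $f_{i-1}$, or $\so(r_i)=r_{i-1}$, which has no
east neighbor. This is a contradiction.

The edge $f_{i-1}$ ends at the south-east corner of $r_i$. Turning
around this corner inside the fish, the next free edge is the south
edge of $\ee(r_i)$ if that cell exists, and the east edge of $r_i$
otherwise. In both cases it is $f_i$. Only $f_k$ is the east edge of a
final cell, so the fin is $f_0,\dots,f_k$.

Every south or east edge of a ribbon cell is either some $f_i$ or glued
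to the previous or next ribbon cell. The west edge of $r_1$ and the
north edge of $r_k$ are free. So the only other gluings involving the
ribbon join some $g_i$ to a cell outside the ribbon.

Below, $q_1,q_2,\dots$ denotes the ribbon of a fish $Q$, and
$f_0(Q),f_1(Q),\dots$ its fin.

\subsection{From words to fish}

The construction glues south edges to north edges and east edges to
west edges, since the types match. Give $r_i$ the rank $i$. If
$f_0(Q)$ is glued to $g_i$, shift the ranks in $Q$ so that $q_p$ has
rank $i+p$. Then (F1) holds. The head of each $Q$ receives a south
neighbor, so (F2) holds.

For (F3), we need only look at the cells that receive a new south or
west neighbor. Suppose that $f_p(Q)$ is glued to $g_i$. The cell
concerned is $d=q_{p+1}$ if $\sigma_i=E$, and $d=r_{i+1}$ if
$\sigma_i=N$. If $p=0$, then $d=q_1$ has no west neighbor. If $p\ge1$,
then $\ww(d)=q_p$ and $\so(d)=r_i$ in both cases, and $f_{p-1}(Q)$ is
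glued to $g_{i-1}$. According as $\sigma_{i-1}$ is $E$ or $N$, the cells
$\so(q_p)$ and $\ww(r_i)$ are both equal to $r_{i-1}$ or both equal to
$q_{p-1}$. So (F3) holds, and the result is a fish.

The edges $f_i$ and the north edge of $r_k$ remain free, so the ribbon
of this fish is $r_1,\dots,r_k$. The fish $Q$ are the connected
components left when the ribbon is removed. The word can thus be read
back from the fish, and the construction is injective.

\subsection{From fish to words}

Let $P$ be a fish, and let $P'$ be obtained by removing its ribbon. The
east neighbor of a ribbon cell is always a ribbon cell. So if $d$,
$\so(d)$ and $\ww(d)$ lie in $P'$, then so does $\ww(\so(d))$. Hence
$P'$ satisfies (F1) and (F3). By (F3) and induction on the rank, all
maximal paths of south and west steps in $P'$ from a given cell end at
the same source of $P'$. Two glued cells lead to the same source, so
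each component of $P'$ has exactly one source, and is a fish.

\medskip\noindent\textbf{Claim.}
\emph{If $g_i$ is glued to an edge $f$ of a component $Q$, then
$f=f_p(Q)$ for some $p$. If moreover $p\ge1$, then $i\ge2$ and
$g_{i-1}$ is glued to $f_{p-1}(Q)$.}

\medskip
We use induction on $i$. Let $d=\nn(r_i)$. It lies in $Q$ if
$\sigma_i=E$, and equals $r_{i+1}$ if $\sigma_i=N$. If $d$ has no west
neighbor, then $\sigma_i=E$, the cell $d$ is the head of $Q$, and
$f=f_0(Q)$.

Otherwise let $b=\ww(d)$. This cell lies in $Q$. For $\sigma_i=N$ this
is the hypothesis, and for $\sigma_i=E$ it holds because $d=\ee(b)$ is
not a ribbon cell. The edge $f$ is the south edge of $\ee(b)$ if $b$
has an east neighbor in $Q$, and the east edge of $b$ otherwise. It is
therefore enough to find $p\ge1$ such that $b=q_p$ and $g_{i-1}$ is
glued to $f_{p-1}(Q)$. By (F3), the cell $a=\so(b)=\ww(r_i)$ exists, so
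$i\ge2$.
\begin{itemize}
\item If $\sigma_{i-1}=E$, then $a=r_{i-1}$, and $g_{i-1}$ is glued to
  the south edge of $b$. By induction this is a fin edge $f_{p-1}(Q)$,
  so $b=q_p$.
\item If $\sigma_{i-1}=N$, then $g_{i-1}$ is glued to the east edge of
  $a$. So $a$ is outside the ribbon, and lies in $Q$ because it is
  glued to $b$. By induction its east edge is a fin edge $f_{p-1}(Q)$.
  Thus $a=q_{p-1}$ has no east neighbor in $Q$, and $b=\nn(a)=q_p$.
\end{itemize}
This proves the claim.

Since $P$ is connected, every component $Q$ is glued to the ribbon. By
the claim, it is glued along its first $m$ fin edges, for some
$1\le m\le\fin(Q)$, to consecutive edges $g_i,\dots,g_{i+m-1}$. The
types of these fin edges are necessarily
$\sigma_i,\dots,\sigma_{i+m-1}$. Replace each such factor of
$\sigma_1\cdots\sigma_{k-1}$ by the letter $(Q,m)$. The construction
sends the resulting word to $P$, so it is surjective.

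\subsection{The parameters}

The one-cell fish gives the initial values. Each step $\sigma_i$ adds
one cell and one fin edge to the ribbon. That edge is a free south edge
if $\sigma_i=E$, and a free east edge if $\sigma_i=N$. For a letter
$(Q,m)$, the $m$ new fin edges have the same types as the $m$ edges of
$Q$ that cease to be free. This gives the first three columns of the
table, and the last one.

The only final cell of the ribbon is $r_k$. A final cell of $Q$ remains
final unless its east edge gets glued. This happens only for the last
cell of the ribbon of $Q$, and exactly when $m=\fin(Q)$. This gives the
fourth column. \qed

\section{Proofs of Lemmas~\ref{lem:reroot} and~\ref{lem:tail}}\label{ap:proba}

\begin{proof}[Proof of Lemma~\ref{lem:reroot}]
Let $S$ be a ternary tree with $n$ nodes. Turn its empty subtrees into
leaves $e_1,\dots,e_{2n+1}$, from left to right, and attach one more
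leaf $e_0=e_{2n+2}$ above the root. We get a plane tree with $n$ nodes
of degree $4$. For $0\le i\le2n+1$, rooting it at $e_i$ instead of
$e_0$ defines a ternary tree $S^{(i)}$. For fixed $i$, the map
$S\mapsto S^{(i)}$ permutes the ternary trees with $n$ nodes.

Let $s_p$ be the abscissa of $e_p$ for $1\le p\le2n+1$, and put $s_0=2$
and $s_{2n+2}=-2$. Let $c_p\ge1$ be the number of nodes on the path
from $e_{p-1}$ to $e_p$. Then
\begin{equation}\label{eq:steps}
s_p-s_{p-1}=c_p-2\qquad(1\le p\le2n+2).
\end{equation}
For $p=1$ and $p=2n+2$, this says that $s_1=c_1$ and
$s_{2n+1}=-c_{2n+2}$, which is clear. In the other cases, start from
the last common ancestor of the two leaves. The leaf $e_{p-1}$ is
reached through one child followed by $j$ right edges, and $e_p$
through the next child followed by $j'$ left edges. So $c_p=1+j+j'$
and $s_p-s_{p-1}=j+j'-1$.

Extend the sequence by $s_{p+2n+2}=s_p-4$. Rerooting only shifts the
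cyclic sequence $(c_p)$. By \eqref{eq:steps}, the leaves of $S^{(i)}$
therefore have abscissas $s_{i+p}-s_i+2$, for $1\le p\le2n+1$.

The smallest abscissa of a leaf is one less than the smallest abscissa
of a node. So $S^{(i)}$ is a left ternary tree if and only if
\begin{equation}\label{eq:good}
s_{i+p}-s_i>-4\qquad\text{for }1\le p\le2n+1.
\end{equation}
The steps \eqref{eq:steps} are at least $-1$ and have sum $-4$. By the
cycle lemma \cite{DM}, exactly four indices $i$ satisfy
\eqref{eq:good}. Take $S=S_n$, choose $i$ uniformly among these four,
and put $S_n'=S^{(i)}$. Every left ternary tree arises from exactly
$2n+2$ pairs $(S,i)$, so $S'_n$ is uniform.

The abscissas of all nodes and leaves add up to $3\Sigma(S)$, so
$\sum_{p=1}^{2n+1}s_p=2\Sigma(S)$. The same holds for $S^{(i)}$. Using
$\sum_{p=0}^{2n+1}s_{i+p}=\sum_{p=0}^{2n+1}s_p-4i$, we get
\[
\Sigma(S^{(i)})=\Sigma(S)-(n+1)s_i+2n+2-2i .
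\]
Condition \eqref{eq:good} implies that $s_i\le s_p+3$ for all
$0\le p\le2n+1$, hence $\mu(S)-1\le s_i\le\mu(S)+2$. Since
$|\mu(S)|\le n$ and $|2n+2-2i|\le2n+2$, the error is at most
$5n+4\le9n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By symmetry it is enough to bound $\pi_n(h)=\mathbb P(\mu(S_n)<-h)$. We
may assume that $n\ge2$ and that $h\ge n^{1/4}$ is an integer. Luczak
and Winkler \cite{LW} proved that uniform ternary trees of all sizes
can be coupled so that $S_n$ is a subtree of $S_{n+1}$ with the same
root. Hence $\pi_n(h)$ is nondecreasing in $n$.

Let $G=1+tG^3$ be the series of ternary trees counted by nodes, and let
$G_h$ be that of $\cA_h$. Define the series $B$ and $X$ by $B=tG^2$ and
$X=B(1+X+X^2)$. Kuba's formula (\cite{Kuba}, see also
\cite[Theorem~7]{ff2}) states that
\[
G_h=G\,\frac{(1-X^{h+2})(1-X^{h+5})}{(1-X^{h+3})(1-X^{h+4})},
\quad\text{that is,}\quad
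G-G_h=G\,\frac{X^{h+2}(1-X)(1-X^2)}{(1-X^{h+3})(1-X^{h+4})}.
\]
For $0<t<4/27$ we have $G<3/2$, $0<B<1/3$ and $0<X<1$. Since
$t=B(1-B)^2$,
\[
1-\frac{27}4t=\frac{(4-3B)(1-3B)^2}4=\frac{(4-3B)(1-X)^4}{4(1+X+X^2)^2}.
\]
Take $t=\frac4{27}(1-\frac1n)$. Then $1-X$ lies between two positive
constant multiples of $n^{-1/4}$. As $h\ge n^{1/4}$, we obtain
\[
G-G_h\le\frac{3(1-X)^2X^h}{(1-X^h)^2}\le c_1n^{-1/2}e^{-ch/n^{1/4}}
\]
for some constants $c,c_1>0$.

On the other hand, the number $\gamma_m=\frac1{2m+1}\binom{3m}m$ of
ternary trees with $m$ nodes is of order $(27/4)^mm^{-3/2}$. By
monotonicity, for some constant $c_2>0$,
\[
G-G_h=\sum_{m\ge1}\pi_m(h)\gamma_mt^m
\ge\pi_n(h)\sum_{m=n}^{2n}\gamma_mt^m\ge c_2n^{-1/2}\pi_n(h).
\]
The lemma follows by comparing the two bounds.
\end{proof}

\end{document}
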